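\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Sharp gradient bounds for the heat kernel]{Sharp gradient bounds for the heat kernel\\ and the exact order of the localized Hamilton estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the heat kernel of a complete $n$-manifold with nonnegative Ricci curvature, and let $D$ be the distance from $x$ to a maximum point of $G(\cdot,y,t)$. We prove that
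$$|\nabla_x\log G(x,y,t)|\le\min\Big\{\frac{nD}{2t},\ \frac{D}{2t}+\sqrt{\frac{2(n-1)}{t}}\Big\},$$
and that the constant $n$ is the best possible. This removes the logarithmic factor from an estimate of Chabi and Souplet. The proof rests on a Hamilton inequality in which the supremum of the solution is taken at the same time as its gradient. We also give a version for every lower Ricci bound, valid for all times.

In addition, we determine the best localized Hamilton-type estimate up to dimensional constants, for all values of the parameters. Here the logarithms in the space and time terms of the Chabi--Souplet estimate are necessary, whereas its curvature term can be reduced by an unbounded factor.
\end{abstract}

\maketitle

\section{Introduction}

The gradient of a positive solution of the heat equation on a manifold can be controlled by its time derivative, as shown by Li and Yau \cite{LY}, or by the ratio of the solution to its supremum, as shown by Hamilton \cite{Ham}. Hamilton's inequality was extended to noncompact manifolds in \cite{Kot} and localized in \cite{SZ,DN}. One of its standard uses is to estimate the logarithmic gradient of the heat kernel.

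Chabi and Souplet \cite{CS} recently sharpened the localized inequality in the region where the solution is close to its supremum. They deduced that, under nonnegative Ricci curvature, the heat kernel satisfies the Euclidean gradient bound up to a logarithmic factor, provided that distances are measured from its maximum point. Their paper leaves two questions open (see \cite[Remarks 2.1(ii) and 2.2(ii)]{CS}):
\begin{gather}
\text{Can the logarithm be removed from the heat kernel estimate?}\label{Q1}\\
\text{What is the exact order of the localized Hamilton estimate?}\label{Q2}
\end{gather}
We answer both.

\smallskip
$\bullet$ The answer to \eqref{Q1} is yes. The logarithmic gradient of the heat kernel is at most $n$ times its Euclidean value, and $n$ is the best constant. More precisely, we obtain an explicit bound in terms of Hermite polynomials. It has the sharp constant at both small and large distances, and it is optimal at all distances up to a factor independent of the dimension. We also treat negative lower Ricci bounds.

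\smallskip
$\bullet$ For \eqref{Q2} we prove matching upper and lower bounds. The estimate of \cite{CS} turns out to be optimal under nonnegative Ricci curvature, but not under a negative lower bound.

\section{Main results}

Throughout, $\M$ is a complete connected Riemannian manifold without boundary, of dimension $n\ge2$, with $\Ric\ge-k$ for some $k\ge0$. It may be compact. We write $d$ for its distance, $G(x,y,t)$ for its heat kernel, and $Q_{R,T}=B(x_0,R)\times(0,T]$. A solution always means a solution of $u_t=\Delta u$. The letters $c,C$ denote positive constants depending only on $n$.

\subsection{Logarithmic gradient estimates for the heat kernel}

In $\R^n$ one has $|\nabla_x\log G|=d(x,y)/2t$. For compact manifolds, bounds of order $d(x,y)/t+1/\sqrt t$ are classical \cite{Hsu,ST} (see also \cite{Eng}). For complete manifolds with $k=0$ they were proved in \cite{Kot} and refined in \cite{LZ,Xu}. The term $1/\sqrt t$ dominates at large times. It cannot simply be dropped, because $y$ need not be a critical point of $G(\cdot,y,t)$.

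Following \cite{CS}, we therefore let $\tilde y=\tilde y(y,t)$ be any point where $G(\cdot,y,t)$ attains its maximum, and we set
$$D=d(x,\tilde y).$$
Such a point exists by \eqref{diag} below. For $\M$ noncompact and $k=0$, Theorem~1 of \cite{CS} states that, for every $\delta>0$,
\begin{equation}\label{CS1}
\frac{|\nabla_xG(x,y,t)|}{G(x,y,t)}\le\frac{D}{2t}\Big\{1+\delta+C(n,\delta)\log\Big(1+\frac{\sqrt t}{D}\Big)\Big\}.
\end{equation}

To state our result, let $h_j(\xi)=(-1)^je^{\xi^2}\frac{d^j}{d\xi^j}e^{-\xi^2}$ be the Hermite polynomials, let $\xi_n$ be the largest zero of $h_n$, and put
\begin{equation}\label{defP}
P_n(z)=\frac{h_n(\xi_n+z)}{2h_{n-1}(\xi_n+z)},\qquad z\ge0.
\end{equation}
This function is increasing and concave, with $P_n(0)=0$ and $P_n'(0)=n$ (Lemma~\ref{lemH}).

\begin{theorem}\label{thm1}
Assume $\Ric\ge0$. Then, for all $x,y\in\M$ and $t>0$,
\begin{equation}\label{main1}
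\frac{|\nabla_xG(x,y,t)|}{G(x,y,t)}\le\frac1{\sqrt t}P_n\Big(\frac{D}{2\sqrt t}\Big)
\le\min\Big\{\frac{nD}{2t},\ \frac{D}{2t}+\sqrt{\frac{2(n-1)}{t}}\Big\}.
\end{equation}
\end{theorem}

In particular, \eqref{CS1} holds with $\delta=0$ and with the logarithm replaced by $\min\{1,\sqrt t/D\}$. The Euclidean kernel shows that the leading term $D/2t$ for $D\gg\sqrt t$ is sharp. The next proposition shows that the rest of \eqref{main1} is sharp too.

\begin{proposition}\label{prop1}
{\rm(i)} For every $n\ge2$ and $\delta>0$ there is a complete rotationally symmetric metric on $\R^n$ with nonnegative sectional curvature such that, if $y$ is the pole, one can take $\tilde y=y$ for all $t$, and
$$\limsup_{t\to\infty}\frac{2t}{D}\,\frac{|\nabla_xG(x,y,t)|}{G(x,y,t)}\ge n-\delta\qquad\text{for some }x\ne y.$$

{\rm(ii)} Let $F$ be a nondecreasing function such that the first inequality in \eqref{main1} holds with $F$ in place of $P_n$ on all complete noncompact $n$-manifolds with $\Ric\ge0$. Then $F\ge c_*P_n$, where $c_*>0$ is an absolute constant.
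\end{proposition}

For a general lower Ricci bound we have the following estimate, whose constants do not deteriorate as $t\to\infty$.

\begin{theorem}\label{thm2}
Assume $\Ric\ge-k$. Then, for all $x,y\in\M$ and $t>0$,
\begin{equation}\label{main2}
\frac{|\nabla_xG(x,y,t)|}{G(x,y,t)}\le\min\Big\{\frac n2\Big(\frac1t+k\Big)D,\ \frac{D}{2t}+C\sqrt{\frac1t+k}\Big\}.
\end{equation}
The second bound also holds with $d(x,y)$ in place of $D$.
\end{theorem}

On the hyperbolic space $\mathbb H^3$ the left side of \eqref{main2} equals $\frac D{2t}+\coth D-\frac1D$, which is comparable to the right side for all $D$ and $t$.

\subsection{Hamilton-type gradient estimates}

Hamilton's inequality \cite{Ham,Kot} states that a solution with $0<u\le M$ on $\M\times(0,T]$ satisfies
\begin{equation}\label{Ham}
\frac{|\nabla u|^2}{u^2}\le\Big(\frac1t+2k\Big)\log\frac Mu .
\end{equation}
Since $M$ also bounds the past of $u$, the right side does not in general vanish at a maximum point of $u(\cdot,t)$. Theorem~\ref{thm1} comes from a version that does vanish there. Define
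\begin{equation}\label{defq}
S_n(z)=2\int_0^zP_n(\zeta)\,d\zeta,\qquad q_n=P_n\circ S_n^{-1}.
\end{equation}

\begin{theorem}\label{thm3}
Let $u$ be a positive solution on $\M\times(0,T]$, and let $t\in(0,T]$ be such that $m(t):=\sup_\M u(\cdot,t)<\infty$. Then, at time $t$,
\begin{equation}\label{same1}
\frac{|\nabla u|^2}{u^2}\le n\Big(\frac1t+k\Big)\log\frac{m(t)}u .
\end{equation}
If $k=0$, then moreover
\begin{equation}\label{same2}
\frac{|\nabla u|}{u}\le\frac1{\sqrt t}\,q_n\Big(\log\frac{m(t)}u\Big).
\end{equation}
\end{theorem}

We turn to \eqref{Q2}. For $s,t>0$, $R\in(0,\infty]$ and $k\ge0$, let $H(s,t,R,k)$ be the supremum of $|\nabla u(x,t)|^2/u^2(x,t)$ over all $n$-manifolds with $\Ric\ge-k$, all solutions with $0<u\le M$ in $Q_{R,t}$, and all $x\in B(x_0,R/2)$ such that $\log(M/u(x,t))=s$. Put
\begin{equation}\label{defH}
H_*(s,t,R,k)=\begin{cases}
\displaystyle s^2\Big(\frac{|\log s|^2}{R^2}+\frac{|\log s|}{t}+k\Big),&0<s\le1/2,\\[3mm]
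\displaystyle\frac{s^2}{R^2}+\frac st+k,&s>1/2.
\end{cases}
\end{equation}

\begin{theorem}\label{thm4}
Let $u$ be a solution with $0<u\le M$ in $Q_{R,T}$, and set $s=\log(M/u)$. Then
\begin{equation}\label{loc}
\frac{|\nabla u|^2}{u^2}+\frac{|u_t|}{u}\le C\Big(\frac{(1+s)^2}{R^2}+\frac{1+s}{t}+k\Big)\quad\text{in }Q_{R/2,T}.
\end{equation}
Moreover, $H\le CH_*$ for all values of $s,t,R,k$.
\end{theorem}

\begin{proposition}\label{prop2}
We have $H\ge cH_*$ for all values of $s,t,R,k$. When $k=0$, this lower bound is realized on $\R^n$.
\end{proposition}

In the global case we can give explicit constants, which we need for Theorem~\ref{thm2}.

\begin{theorem}\label{thm5}
Let $u$ be a solution with $0<u\le M$ on $\M\times(0,T]$. Then
\begin{equation}\label{glob}
\frac{|\nabla u|}{u}\le\sqrt{\frac1t\log\frac Mu}+\sqrt{nk}.
\end{equation}
\end{theorem}

\subsection{Discussion}

Theorem~2 of \cite{CS}, which improves \cite{SZ,DN}, gives the upper bound \eqref{defH} with $k$ replaced by $k|\log s|$ for $s\le1/2$ and by $ks$ for $s>1/2$. The term $ks$ is already present in \eqref{Ham}. Theorem~\ref{thm4} removes these unbounded factors. As a result, letting $t,R\to\infty$ now recovers Yau's estimate $|\nabla\log u|\le C\sqrt k$ \cite{Yau} for bounded positive harmonic functions, which the earlier inequalities do not.

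Proposition~\ref{prop2} shows that the remaining logarithms are necessary. They come from the symmetry $u\mapsto M-u$, which exchanges small and large $s$. For $R=\infty$ and $k=0$, the function $H$ is in fact determined exactly by the reverse isoperimetric inequality of Bakry and Ledoux \cite{BL96}; see also \cite[Theorem~4.1]{Bam}. We use the extremal of that inequality in the proof of Proposition~\ref{prop2}.

\begin{remark}
(i) The idea of recentring at $\tilde y$ and integrating a Hamilton-type inequality from that point is due to \cite{CS}, as is the use of the Li--Yau inequality to control the decay of $m(t)$. The logarithm in \eqref{CS1} arises because a constant upper bound for $u$ is used on a short time interval. We put the decay rate into the equation instead, and apply a gradient comparison argument in the tradition of Payne \cite{Pay}, Modica \cite{Mod} and Kr\"oger \cite{Kr}. For $k=0$ the model is the $(n-1)$-th derivative of the one-dimensional Gaussian, which decays like $t^{-n/2}$.

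(ii) For Theorem~\ref{thm4} we first bound $u_t/u$. The quantity $u_t/u+|\nabla u|^2/u^2$ goes back to \cite{Ham}; see \cite{HZ} for local estimates of this kind. Our gain in $k$ comes from giving the gradient term a weight of order $1/s$.

(iii) Theorem~\ref{thm5} is an elementary consequence of the differential inequality \eqref{ode}. That inequality is due to Bakry and Ledoux \cite{BL06} and to Bakry, Bolley and Gentil \cite{BBG}, who integrate it into logarithmic Sobolev and Li--Yau inequalities.

(iv) Two finer points are not settled here. We do not determine the exact best bound in Theorem~\ref{thm1} for a fixed positive value of $D/\sqrt t$. In \eqref{glob}, the examples of Section~\ref{secProp2} show that the coefficient $1$ of the first term is optimal and that $\sqrt{nk}$ cannot be lowered below $\sqrt{(n-1)k}$. We do not know whether the latter value is admissible.
\end{remark}

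\subsection{A further application}

Theorem~\ref{thm3} gives a Harnack-type inequality that involves only one time slice.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm3}, the function $\sqrt{\log(m(t)/u(\cdot,t))}$ is Lipschitz with constant $\frac12\sqrt{n(t^{-1}+k)}$. In particular, if $u(\cdot,t)$ attains its maximum at $\tilde y$ and $D=d(x,\tilde y)$, then
\begin{equation}\label{coreq}
u(x,t)\ge m(t)\,e^{-n(t^{-1}+k)D^2/4},\qquad
\frac{|\nabla u(x,t)|}{u(x,t)}\le\frac n2\Big(\frac1t+k\Big)D.
\end{equation}
\end{corollary}

A smaller constant in \eqref{same1} would carry over to \eqref{coreq}. Hence, by Proposition~\ref{prop1}(i), the constant $n$ in \eqref{same1} is optimal as well.

Theorems~\ref{thm3}--\ref{thm5} are proved in Section~\ref{secHam}. Corollary~\ref{cor} and Theorems~\ref{thm1}--\ref{thm2} are derived in Section~\ref{secKer}, and Section~\ref{secOpt} contains the examples.

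\section{Proof of Theorems~\ref{thm3}--\ref{thm5}}\label{secHam}

\subsection{Notation and known estimates}

For a positive solution $u$ we set
$$f=\log u,\qquad p=|\nabla f|,\qquad X=p^2,\qquad Y=f_t,\qquad \LL=\partial_t-\Delta-2\nabla f\cdot\nabla .$$
Then $\Delta f=Y-X$, and Bochner's formula gives $\LL X\le-2|\nabla^2f|^2+2kX$. Hence
\begin{equation}\label{ids}
\LL f=-X,\qquad\LL Y=0,\qquad\LL X\le-\tfrac2n(X-Y)^2+2kX.
\end{equation}
Where $p>0$ we have $\LL X=2p\LL p-2|\nabla p|^2$ and $|\nabla p|\le|\nabla^2f|$, so that
\begin{equation}\label{kato}
\LL p\le kp.
\end{equation}

We use two known estimates. The local Li--Yau inequality \cite[Theorem~1.2]{LY} states that a positive solution in $Q_{R,T}$ satisfies
\begin{equation}\label{LY}
X-2Y\le C(R^{-2}+t^{-1}+k)\quad\text{in }Q_{R/2,T}.
\end{equation}
By \cite{BQ} or \cite[Theorem~1.2]{LX}, a positive solution on $\M\times(0,T]$ satisfies $X-(1+\frac23kt)Y\le\frac n{2t}+\frac{nk}2(1+\frac13kt)$. In particular,
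\begin{equation}\label{mono}
Y\ge-\mu(t),\qquad\text{where }\ \mu(t):=\frac n2\Big(\frac1t+k\Big).
\end{equation}

Finally, the distance $r$ to a fixed point satisfies
\begin{equation}\label{lap}
\Delta r^2\le2n+2\sqrt{nk}\,r
\end{equation}
off the cut locus. In both maximum principle arguments below, the function to be maximized depends decreasingly on $r$ and the contradiction is a strict inequality. By Calabi's argument \cite{Cal}, we may therefore compute as if $r^2$ were smooth at the maximum point.

\subsection{Proof of Theorem~\ref{thm4}}

It suffices to treat $R<\infty$. Fix $(\bar x,\bar t)\in Q_{R/2,T}$, and let $\rho=R/2$ and $r=d(\cdot,\bar x)$. After an arbitrarily small shift in time, we may assume that $u$ is smooth and positive on the compact set $\overline B(\bar x,\rho)\times[0,\bar t]$.

\smallskip
{\bf Step 1.} {\it The barrier.} Let $N\ge4n$ be a constant, let $K=4(58+8n)$, and set
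$$\beta=\frac{\rho}{\rho^2-r^2},\qquad\phi=K\Big(\beta^2+\frac1{Nt}+\frac{k}{N^2}\Big).$$
We have $\beta\ge1/\rho$ and $\nabla\beta^2=2\rho^{-1}\beta^3\nabla r^2$. With \eqref{lap}, this gives
$$|\nabla\beta^2|\le4\beta^3,\qquad\Delta\beta^2\le(24+4n)\beta^4+4\sqrt{nk}\,\beta^3.$$
Each of $\beta^2$, $1/(Nt)$ and $k/N^2$ is at most $\phi/K$. Therefore
\begin{equation}\label{phi}
\frac{|\nabla\phi|^2}{\phi}\le\frac{16}K\phi^2,\qquad\Delta\phi-\phi_t\le\frac{25+8n}{K}N\phi^2,\qquad\frac{2nk}N\le\frac{N\phi}4 .
\end{equation}

\smallskip
{\bf Step 2.} {\it Upper bound for $Y$.} Let $\sigma=N+\log(M/u)$, so that $\sigma\ge N\ge8$. We claim that
\begin{equation}\label{claimF}
F:=Y+\frac nNX-\phi\sigma^2\le0\quad\text{in }B(\bar x,\rho)\times(0,\bar t].
\end{equation}
Suppose not. Since $F\to-\infty$ as $r\to\rho$ or $t\to0$, it has a positive maximum, at which $\LL F\ge0$. From $\nabla\sigma=-\nabla f$ and $\LL\sigma=X$ we get
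$$\LL(\phi\sigma^2)=(2\sigma-2)\phi X+\sigma^2(\phi_t-\Delta\phi)+(2\sigma^2-4\sigma)\nabla\sigma\cdot\nabla\phi .$$
Here $2\sigma-2\ge\frac74\sigma$, and the last term is bounded in absolute value by
$$2\sigma^2\sqrt X\,|\nabla\phi|\le\tfrac12\sigma\phi X+2\sigma^3|\nabla\phi|^2/\phi .$$
Using \eqref{ids}, \eqref{phi} and $N\le\sigma$, we obtain
\begin{equation}\label{LF}
\LL F\le-\frac2N(X-Y)^2-\sigma\phi X+\frac{57+8n}{K}\phi^2\sigma^3 .
\end{equation}
At the maximum point we have $Y+X>\phi\sigma^2$. Thus either $X\ge\frac14\phi\sigma^2$ or $Y-X\ge\frac12\phi\sigma^2$. In both cases the first two terms on the right of \eqref{LF} add up to at most $-\frac14\phi^2\sigma^3$. By the choice of $K$ this gives $\LL F<0$, a contradiction. This proves \eqref{claimF}.

\smallskip
{\bf Step 3.} {\it Conclusion.} Let $s=\log(M/u(\bar x,\bar t))$ and choose $N=4n+s$. At $(\bar x,\bar t)$ we have $\sigma\le2N$, so \eqref{claimF} gives
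$$Y(\bar x,\bar t)\le4K\Big(\frac{4N^2}{R^2}+\frac N{\bar t}+k\Big).$$
Together with \eqref{LY}, this bounds $X$ and $|Y|$ and proves \eqref{loc}. In particular $H\le CH_*$ for $s>1/2$.

Now let $0<s\le1/2$. We apply \eqref{loc} to $M-u+\eps$, which is positive and at most $M+\eps$, and let $\eps\to0$. With $s^*=-\log(1-e^{-s})$, we get at $(\bar x,\bar t)$
$$\frac{|\nabla u|^2}{u^2}\le C(e^s-1)^2\Big(\frac{(1+s^*)^2}{R^2}+\frac{1+s^*}{\bar t}+k\Big).$$
Since $e^s-1\le2s$ and $1+s^*\le C|\log s|$, the proof is complete.\qed

\medskip
Call a solution \emph{regular} if it is smooth on $\M\times[0,T]$ and $f,X,Y$ are bounded there. Under the assumptions of Theorem~\ref{thm3} or Theorem~\ref{thm5}, $u$ is bounded on $\M\times[\delta/2,t]$ for each small $\delta>0$; for Theorem~\ref{thm3} this follows from \eqref{mono}. By \eqref{loc} with $R=\infty$, the solution $u(\cdot,\cdot+\delta)+\delta$ is then regular on $\M\times[0,t-\delta]$. Letting $\delta\to0$, we see that \emph{it suffices to prove both theorems for regular solutions at the final time $T$.}

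\subsection{Proof of Theorem~\ref{thm3}}

We first collect the properties of the functions defined in \eqref{defP} and \eqref{defq}.

\begin{lemma}\label{lemH}
The function $P=P_n$ is increasing and concave on $[0,\infty)$, with $P(0)=0$, $P'(0)=n$ and
\begin{equation}\label{Pbound}
z\le P(z)\le\min\big\{nz,\ z+\sqrt{2(n-1)}\big\}.
\end{equation}
The function $q=q_n$ is continuous on $[0,\infty)$. On $(0,\infty)$ it is smooth, positive, increasing and concave, and it satisfies
\begin{equation}\label{qode}
q^2q''=\Big(q^2-\frac n2\Big)q'-\frac q2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=\xi_n+z$. The zeros $\zeta_1,\dots,\zeta_{n-1}$ of $h_{n-1}$ are real and smaller than $\xi_n$. The relations $h_n=2\xi h_{n-1}-h_{n-1}'$ and $h_n'=2nh_{n-1}$ give
\begin{equation}\label{ricc}
P=\xi-\frac12\sum_{j=1}^{n-1}\frac1{\xi-\zeta_j},\qquad P'=n-2\xi P+2P^2 .
\end{equation}
By the first identity, $P<\xi$, $P'>1$ and $P''<0$. Since $P(0)=0$, the second gives $P'(0)=n$, and hence $z\le P\le nz$. At the point where $P^2=(n-1)/2$, the second identity and $P'>1$ give $\xi<\sqrt{2(n-1)}$. Thus $\xi_n<\sqrt{2(n-1)}$, and \eqref{Pbound} follows.

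Next, $q'=(P'/2P)\circ S_n^{-1}$ is positive and decreasing. By \eqref{ricc},
$$q'=\frac n{2q}-\xi_n-S_n^{-1}+q.$$
Differentiating and using $(S_n^{-1})'=1/(2q)$, we obtain \eqref{qode}.
\end{proof}

{\bf Step 1.} {\it A comparison principle.} Let $\psi(s,t)$ be continuous on $[0,\infty)\times(0,\infty)$, and smooth and positive for $s>0$. Assume that for $s>0$ we have $\psi_s\ge0\ge\psi_{ss}$, $\lim_{t\to0}\psi(s,t)=\infty$, and
\begin{equation}\label{super}
\psi_t+(\psi_s-\psi_{ss})\psi^2-\mu\psi_s\ge k\psi .
\end{equation}
We claim that every regular solution satisfies
\begin{equation}\label{comp}
p\le\psi\big(\log(m(T)/u),T\big)\quad\text{at time }T.
\end{equation}

Fix $\eta>0$ and define
$$v(x,t)=\log\frac{m(T)}{u(x,t)}+\int_t^T\mu(\tau)\,d\tau+\eta .$$
Integrating \eqref{mono} from $t$ to $T$ shows that $v\ge\eta$. Also $|\nabla v|=p$ and $\LL v=p^2-\mu$. Let $Z=p-\psi(v,t)$. Since $p$ is bounded and $\psi(v,t)\ge\psi(\eta,t)$, there is $t_0\in(0,T)$ such that $Z(\cdot,t_0)<0$. On the set $\{Z>0\}$ we have $p>\psi>0$. There $Z$ is smooth, and \eqref{kato} and \eqref{super} give
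\begin{align*}
\LL Z&\le kp-\psi_t+\mu\psi_s-(\psi_s-\psi_{ss})p^2\\
&\le kZ-(\psi_s-\psi_{ss})(p^2-\psi^2)\le kZ.
\end{align*}
So $W=e^{-(k+1)t}Z$ is bounded above and satisfies $\LL W\le-W$ where it is positive.

Suppose that $\sup_{\M\times[t_0,T]}W=2a>0$. Let $\chi=\sqrt{1+r^2}$, where $r$ is the distance to a fixed point. Then $|\nabla\chi|\le1$, and $\Delta\chi\le n+\sqrt{nk}$ by \eqref{lap}. For small $\eps>0$, the function $W-\eps\chi$ attains a maximum larger than $a$ on $\M\times[t_0,T]$, necessarily at a time $t>t_0$. At that point
$$0\le\LL(W-\eps\chi)\le-a+\eps\big(n+\sqrt{nk}+2\sup p\big),$$
which is false for small $\eps$. Hence $Z(\cdot,T)\le0$, and \eqref{comp} follows as $\eta\to0$.

\smallskip
{\bf Step 2.} {\it Choice of $\psi$.} First take $\psi=\sqrt{2\mu(t)s}$. Then $\psi_s=\mu/\psi$ and $\psi_{ss}=-\mu^2/\psi^3$, so the terms $-\psi_{ss}\psi^2$ and $-\mu\psi_s$ in \eqref{super} cancel. Since $\mu'/\mu\ge-1/t$ and $n\ge2$, the left side of \eqref{super} is
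$$\Big(\frac{\mu'}{2\mu}+\mu\Big)\psi\ge\Big(\frac{n-1}{2t}+\frac{nk}2\Big)\psi\ge k\psi .$$
The other conditions of Step~1 are clear, and \eqref{same1} follows.

If $k=0$, take $\psi=t^{-1/2}q_n(s)$. By \eqref{qode}, the left side of \eqref{super} is
$$t^{-3/2}\Big(-\frac q2+(q'-q'')q^2-\frac n2q'\Big)=0.$$
Lemma~\ref{lemH} gives the other conditions, and \eqref{same2} follows.\qed

\subsection{Proof of Theorem~\ref{thm5}}

Let $u$ be regular and fix $x\in\M$. For a bounded continuous function $F$ on $\M\times[0,T]$, set $E_0F=F(x,T)$ and
$$E_\tau F=\frac1{u(x,T)}\int_\M G(x,z,\tau)\,(uF)(z,T-\tau)\,dz,\qquad0<\tau\le T.$$
This is continuous in $\tau$. Suppose that $F$ is also smooth and that $\LL F\le-w$, with $w$ bounded and continuous. Then $(\partial_t-\Delta)(uF)=u\LL F\le-uw$. Since $\M$ is stochastically complete, the comparison principle for bounded subsolutions and Duhamel's formula give
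\begin{equation}\label{duh}
E_{\tau_2}F-E_{\tau_1}F\ge\int_{\tau_1}^{\tau_2}E_\tau w\,d\tau,\qquad0\le\tau_1<\tau_2\le T.
\end{equation}

Taking $F=\pm1$ and $F=\pm Y$, we find that $E_\tau1=1$ and $E_\tau Y=Y_0:=Y(x,T)$. Let $\omega(\tau)=\sqrt{E_\tau X}$ and $\kappa=\sqrt{nk}$. Taking $F=f$ gives
\begin{equation}\label{ent}
\int_0^T\omega^2\,d\tau\le\log\frac M{u(x,T)}.
\end{equation}
Taking $F=X$ and using \eqref{ids} and Jensen's inequality gives
\begin{equation}\label{ode}
\omega^2(\tau_2)-\omega^2(\tau_1)\ge\frac2n\int_{\tau_1}^{\tau_2}\big[(\omega^2-Y_0)^2-\kappa^2\omega^2\big]\,d\tau .
\end{equation}

The integrand in \eqref{ode} can be negative only when $\omega$ lies in a fixed interval $J$ of length $\kappa$. Indeed, one can take $J=[0,\kappa]$ if $Y_0\le0$, and $J$ centred at $\sqrt{Y_0+\kappa^2/4}$ if $Y_0>0$.

It follows that $\omega(\tau)\ge\omega(0)-\kappa$ for all $\tau$. Otherwise, for some $\tau$, the interval $[\omega(\tau),\omega(0)]$ would contain an interval $[a,b]$ disjoint from $J$, with $a<b$. By continuity there would be $\tau_1<\tau_2$ with $\omega(\tau_1)=b$, $\omega(\tau_2)=a$ and $a\le\omega\le b$ in between, contradicting \eqref{ode}.

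Since $\omega(0)=p(x,T)$, \eqref{ent} now yields $T\big(p(x,T)-\kappa\big)_+^2\le\log(M/u(x,T))$, which is \eqref{glob}.\qed

\section{Proof of Corollary~\ref{cor} and Theorems~\ref{thm1}--\ref{thm2}}\label{secKer}

We recall the Gaussian bounds (\cite{LY,St}; see also \cite[Theorems~1.1 and 1.2]{JLZ}, after scaling). With $d=d(x,y)$,
$$\frac{c\,e^{-Cd^2/t-Ckt}}{|B(y,\sqrt t)|}\le G(x,y,t)\le\frac{C\,e^{-cd^2/t+Ckt}}{|B(y,\sqrt t)|}.$$
They imply
\begin{equation}\label{diag}
G(x,y,t)\le Ce^{Ckt-cd^2/t}\,G(y,y,t).
\end{equation}
Hence $G(\cdot,y,t)$ attains its maximum, and every maximum point satisfies
\begin{equation}\label{near}
d(y,\tilde y)\le Ct\sqrt{t^{-1}+k}.
\end{equation}
We also recall the Li--Yau Harnack inequality \cite{LY}. For a positive solution on $\M$, $\alpha>1$ and $0<t_1<t_2$,
\begin{equation}\label{harn}
\log\frac{u(x_1,t_1)}{u(x_2,t_2)}\le\frac{n\alpha}2\log\frac{t_2}{t_1}+\frac{\alpha\,d^2(x_1,x_2)}{4(t_2-t_1)}+\frac{n\alpha k(t_2-t_1)}{2(\alpha-1)}.
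\end{equation}
When $k=0$ one may take $\alpha=1$ and omit the last term.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $s=\log(m(t)/u(\cdot,t))$. The function $\sqrt s$ is continuous. Where it is positive, it is smooth and \eqref{same1} gives $|\nabla\sqrt s|\le\frac12\sqrt{n(t^{-1}+k)}$. Integrating along minimizing geodesics gives the Lipschitz bound. As $s(\tilde y)=0$, we get $s(x)\le\frac n4(t^{-1}+k)D^2$. This is the first inequality in \eqref{coreq}, and inserting it in \eqref{same1} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $s=\log\big(G(\tilde y,y,t)/G(\cdot,y,t)\big)$ and $z=S_n^{-1}(s)$. By \eqref{same2},
\begin{equation}\label{sz}
|\nabla s|\le t^{-1/2}P_n(z).
\end{equation}
The function $z$ is continuous and nonnegative, and $z(\tilde y)=0$. Where it is positive, it is smooth and
$$|\nabla z|=\frac{|\nabla s|}{2P_n(z)}\le\frac1{2\sqrt t}.$$
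Hence $z(x)\le D/(2\sqrt t)$. Since $P_n$ is increasing, \eqref{sz} gives the first inequality in \eqref{main1}. The second follows from \eqref{Pbound}.
\end{proof}

The same proof applies to any positive solution that attains its spatial maximum at time $t$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
The first bound is contained in \eqref{coreq}. Let $d=d(x,y)$ and $b=\sqrt{t^{-1}+k}$. By \eqref{near}, it remains to prove that $|\nabla_x\log G|\le d/2t+Cb$.

Let $\eps=\min\{1/2,\,bt/d\}$, with $\eps=1/2$ if $d=0$. By the semigroup property, $G(\cdot,y,\cdot)$ is bounded on $\M\times[\eps t,t]$ by $M:=\max G(\cdot,y,\eps t)$. By \eqref{diag}, $M\le Ce^{Ckt}G(y,y,\eps t)$. Applying \eqref{harn} with $\alpha=1+\eps$ between $(y,\eps t)$ and $(x,t)$, we get
$$\log\frac{M}{G(x,y,t)}\le\frac{(1+\eps)d^2}{4(1-\eps)t}+\frac{C(1+kt)}{\eps}.$$
Now $(1+\eps)(1-\eps)^{-2}\le1+10\eps$, while $\eps d^2/t^2\le bd/t$ and $b^2/\eps\le2b^2+bd/t$. Therefore
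$$\frac1{(1-\eps)t}\log\frac M{G(x,y,t)}\le\frac{d^2}{4t^2}+C\frac{bd}t+Cb^2\le\Big(\frac d{2t}+Cb\Big)^2.$$
Theorem~\ref{thm5}, applied on the time interval $[\eps t,t]$, completes the proof.
\end{proof}

\section{Proof of Propositions~\ref{prop1} and \ref{prop2}}\label{secOpt}

\subsection{Proof of Proposition~\ref{prop1}}

We use a thin truncated cone, closed by a small cap. Its heat kernel eventually decays at the $n$-dimensional rate, but near the cap heat can escape in only one direction.

\smallskip
{\bf Step 1.} {\it The manifold.} Let $0<\eps\le1/4$. Mollifying $\min\{r,\eps(1+r)\}$ gives a smooth concave function $\varphi$ on $[0,\infty)$ with $\varphi(r)=r$ near $0$ and $\varphi(r)=\eps(1+r)$ for $r\ge2\eps$. It satisfies
$$\eps\le\varphi'\le1,\qquad\eps r\le\varphi(r)\le\eps(1+r).$$
The metric $dr^2+\varphi^2(r)\,d\theta^2$ on $\R^n$ is complete, and its sectional curvatures are nonnegative because $-\varphi''/\varphi\ge0$ and $(1-\varphi'^2)/\varphi^2\ge0$.

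Let $y$ be the pole and $B_r=B(y,r)$. The kernel $G(x,y,t)=g(r,t)$ is radial and nonincreasing in $r$ (cf.~\cite{CY}). To see the monotonicity, approximate it by Dirichlet solutions on large balls with smooth, compactly supported, radially nonincreasing data. Their radial derivatives $w$ solve
$$w_t=w_{rr}+(n-1)(\varphi'/\varphi)w_r+(n-1)(\varphi'/\varphi)'w,\qquad(\varphi'/\varphi)'\le0,$$
and are nonpositive on the parabolic boundary, hence everywhere. So we may take $\tilde y=y$ and $D=r$.

By \eqref{harn}, $g(r,2t)\ge2^{-n/2}e^{-r^2/4t}g(0,t)$. Integrating over the manifold and using $\varphi\ge\eps r$, we obtain
\begin{equation}\label{gup}
g(0,t)\le\eps^{1-n}(2\pi t)^{-n/2}.
\end{equation}

\smallskip
{\bf Step 2.} {\it The heat flux, and proof of {\rm(i)}.} Fix $r>2\eps$ and let $I(t)=\int_{B_r}G(x,y,t)\,dx$. Then $-I'(t)=|\partial B_r|\,|g_r(r,t)|$ and $I(t)\ge|B_r|\,g(r,t)$. Moreover $|B_r|/|\partial B_r|\ge(r-2\eps)(1+r)^{1-n}$. Hence
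\begin{equation}\label{flux}
\frac{|g_r(r,t)|}{g(r,t)}\ge\frac{r-2\eps}{(1+r)^{n-1}}\Big(-\frac{I'(t)}{I(t)}\Big).
\end{equation}
By \eqref{gup}, $I(t)=O(t^{-n/2})$, so $\limsup_{t\to\infty}(-tI'/I)\ge n/2$. Thus
$$\limsup_{t\to\infty}\frac{2t}{r}\,\frac{|g_r(r,t)|}{g(r,t)}\ge n\,\frac{1-2\eps/r}{(1+r)^{n-1}}.$$
Taking $r=\sqrt\eps$ with $\eps$ small proves (i).

\smallskip
{\bf Step 3.} {\it Proof of {\rm(ii)}.} Since $\Delta r^2\le2n$, we have $\int d^2(x,y)G(x,y,t)\,dx\le2nt$. So at time $1/n$ at least half of the mass of $G$ lies in $B_2$. The Euclidean unit ball has volume $\omega_n\le(2\pi e/n)^{n/2}$, and $|B_2|\le3^n\omega_n\eps^{n-1}$. Therefore
\begin{equation}\label{glow}
g(0,1/n)\ge\frac1{2|B_2|}\ge\frac12\,\eps^{1-n}(18\pi e/n)^{-n/2}.
\end{equation}

Let $0<z\le n^{-1/2}$, and choose $r=2z/\sqrt n\le2/n$ and $\eps=r/4$. By \eqref{coreq},
$$g(r,1/n)\ge e^{-nz^2}g(0,1/n)\ge e^{-1}g(0,1/n).$$
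Let $A=(18e^2)^2$. From \eqref{gup}, \eqref{glow} and $n\ge2$ we get
$$\frac{I(1/n)}{I(A/n)}\ge\frac{g(r,1/n)}{g(0,A/n)}\ge\frac1{2e}\Big(\frac A{9e}\Big)^{n/2}\ge A^{n/4}.$$
Hence there is $t\in[1/n,A/n]$ with $-tI'(t)/I(t)\ge n/4$. For this $t$ we have $r/(2\sqrt t)\le z$. Since $(1+r)^{n-1}\le e^2$, \eqref{flux} gives
$$F(z)\ge F\Big(\frac r{2\sqrt t}\Big)\ge\sqrt t\,\frac{|g_r(r,t)|}{g(r,t)}\ge\frac{r}{2e^2}\cdot\frac{n}{4\sqrt t}\ge c_0nz,\qquad c_0=\frac1{72e^4}.$$
By \eqref{Pbound}, this yields $F\ge c_0P_n$ on $(0,n^{-1/2}]$.

For $z\ge n^{-1/2}$, monotonicity gives $F(z)\ge c_0\sqrt n$. The Euclidean kernel gives $F(z)\ge z$ for all $z\ge0$. So for $z\ge n^{-1/2}$ we have $P_n(z)\le z+\sqrt{2n}\le(1+\sqrt2/c_0)F(z)$.\qed

\subsection{Proof of Proposition~\ref{prop2}}\label{secProp2}

First let $s>1/2$. It suffices to produce each of the three terms of $H_*$ separately. In all three examples $0<u<M=1$ in $Q_{R,t}$, and $x_0$ is a point with $u(x_0,t)=e^{-s}$.

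\smallskip
$\bullet$ For $R<\infty$ we take on $\R^n$, as in \cite{SZ,CS}, the solution $u(x,\tau)=e^{a(x_1-R)+a^2(\tau-t)}$, with $a=s/R$ and $x_0=0$. Then $|\nabla u|/u=s/R$.

\smallskip
$\bullet$ On $\R^n$, let $u(x,\tau)=\Phi(x_1/\sqrt{2\tau})$, where $\Phi$ is the standard normal distribution function. If $\Phi(a)=e^{-s}$, then
$$\frac{|\nabla u|}{u}(x_0,t)=\frac1{\sqrt{2t}}\,\frac{\Phi'(a)}{\Phi(a)}.$$
The ratio $\Phi'(a)/\Phi(a)$ is positive, continuous in $s$, and equivalent to $\sqrt{2s}$ as $s\to\infty$. So $|\nabla u|/u\ge c\sqrt{s/t}$ at $(x_0,t)$.

\smallskip
$\bullet$ For $k>0$ we may assume by scaling that $k=n-1$. Write the metric of $\mathbb H^n$ as $d\rho^2+\cosh^2\!\rho\;g_{\mathbb H^{n-1}}$, with $\rho\in\R$. The function
$$u(\rho)=\int_{-\infty}^\rho\cosh^{1-n}\tau\,d\tau\Big/\int_{-\infty}^{\infty}\cosh^{1-n}\tau\,d\tau$$
is harmonic and takes every value in $(0,1)$. The ratio $u'/u$ is positive and continuous, and it tends to $n-1=\sqrt{(n-1)k}$ as $\rho\to-\infty$. So $|\nabla u|/u\ge c\sqrt k$ wherever $u\le e^{-1/2}$.

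\smallskip
Now let $0<s\le1/2$, and put $s^*=-\log(1-e^{-s})\ge|\log s|>1/2$. Take the three examples with $s^*$ in place of $s$, and replace $u$ by $1-u$. The value at $(x_0,t)$ becomes $e^{-s}$, and the norm of the logarithmic gradient there is multiplied by $e^s-1\ge s$. Hence
$$H(s,t,R,k)\ge c\,s^2H_*(s^*,t,R,k)\ge c\,H_*(s,t,R,k),$$
which completes the proof.\qed

\end{document}
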